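\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Generalized stochastic flows by splitting]{Degenerate SDEs with Jumps and Sobolev Drifts: Generalized Stochastic Flows by Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's existence and uniqueness theorem for generalized stochastic flows of SDEs with jumps and Sobolev drifts. The proof separates the drift from the noise and rests on one supermartingale inequality; no stochastic flow is differentiated. It also removes the smallness condition on the jump coefficient, whose Lipschitz constant may be any number less than one.
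\end{abstract}

\maketitle

\section{Introduction}

The theory of DiPerna and Lions \cite{DL} attaches a unique almost everywhere flow to an ordinary differential equation (ODE) with a Sobolev vector field. Several versions of it are available for stochastic differential equations (SDE). In \cite{LL}, Le Bris and Lions treated additive Brownian noise, and in \cite{Fi}, Figalli worked at the level of martingale solutions. In \cite{Z1,Z2}, Zhang carried the estimates of Crippa and De Lellis \cite{CDL} over to multiplicative Brownian noise (see also \cite{FLT,Luo}). In \cite{CJ}, Champagnat and Jabin deduced strong well-posedness from $L^p$-bounds on the law of the solution. Jumps were brought into the theory of generalized flows by Zhang in \cite{Z}.

We study the equation of \cite{Z}, namely, for $t\in[0,1]$ and $x\in\R^d$,
\begin{equation}\label{SDE}
X_t=x+\int_0^t b_s(X_s)\,\dif s+\int_0^t\sigma_s(X_s)\,\dif W_s
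+\int_0^{t+}\!\!\!\int_\U f_s(X_{s-},u)\,\tilde N(\dif u,\dif s),
\end{equation}
where $b$ has a gradient in $L^q_{loc}$ for some $q>1$, and $\sigma,f$ are Lipschitz in space and may degenerate. The main theorem of that paper, \cite[Theorem 4.2]{Z}, gives a unique generalized stochastic flow for \eqref{SDE} when the Lipschitz constant $\alpha\in(0,1)$ of $f$ satisfies
\begin{equation}\label{small}
d\alpha+d!\,d^2\alpha^2(1+\alpha)^{d-2}<q-1.
\end{equation}
Our purpose is to give a simpler proof of this theorem, which turns out not to need \eqref{small}. We do not revisit its application to Fokker--Planck equations in \cite[Section 5]{Z}.

A proof by approximation has to answer two questions.

($1^o$) Why do the laws of the approximations obey uniform $L^p$-bounds, when only the divergence and the growth of the drift are uniformly bounded?

($2^o$) Why do the approximations converge?

In \cite{Z}, all three coefficients are mollified. Question ($1^o$) is then settled by the theory of flows of diffeomorphisms with jumps \cite{FK}, a Dol\'eans-Dade formula for the Jacobi determinant, and a Novikov-type criterion \cite{PrS}, whose use leads to \eqref{small}. Question ($2^o$) is settled by a term by term estimate of a logarithmic functional.

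We leave $\sigma$ and $f$ as they are, and let the noise and a mollified drift act in turn. For a drift step, ($1^o$) is Liouville's formula. In a noise step all coefficients are Lipschitz, so a negative moment of the distance between two solutions is under control, and we show that this alone gives the $L^p$-bound. The bounds for the steps multiply. The inequality which gives the negative moment also gives, with positive exponents, the growth estimates and the answer to ($2^o$). Besides basic stochastic calculus and Liouville's formula, we quote only the solvability of Lipschitz SDEs, the differentiation theorem for measures, and two classical maximal function inequalities.

The ingredients have precedents. Negative moments of the two-point motion are the usual tool for proving that a stochastic flow is injective \cite{Ku,FK}. Kurtz and Xiong \cite{KX}, and for jump diffusions Davie, Germ and Gy\"ongy \cite{DGG}, obtained $L^p$-densities under Lipschitz conditions by smoothing measures with Gaussian kernels; this is the work closest to our Section 3. Combining lower densities with Fatou's lemma is a device of geometric measure theory (cf.\ \cite{PeS}). Splitting is a standard method for SDEs (cf.\ \cite{BGR}), and the mollified drift is that of \cite{Z}. Finally, Lemma \ref{key} is an exponential form of the estimate of \cite{CDL}, in the spirit of the stochastic Gronwall arguments of \cite{XZ}.

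Section 2 fixes the assumptions and contains three lemmas. Section 3 gives the $L^p$-estimate for the equation without drift. The main theorem is stated and proved in Section 4.

\section{Preliminaries}

Let $d\geq1$, and let $(\Omega,\sF,P;(\sF_t))$ satisfy the usual conditions. It carries a $d$-dimensional $(\sF_t)$-Brownian motion $W$ and an $(\sF_t)$-Poisson random measure $N$ on $\U\times[0,1]$ with $\sigma$-finite intensity $\nu_t(\dif u)\dif t$, where $\U$ is a measurable space. We write $\tilde N$ for the compensated measure, $B_R$ for the open ball of radius $R$ about $0$, and $\|\cdot\|_p$ for the $L^p$-norm with respect to Lebesgue measure. Matrices carry the Hilbert--Schmidt norm. For $\delta>0$, put
$$
\jb{z}_\delta:=(\delta^2+|z|^2)^{1/2},\qquad \jb{z}:=\jb{z}_1 .
$$

The coefficients are measurable and satisfy the hypotheses of \cite[Theorem 4.2]{Z} other than \eqref{small}:

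\medskip\noindent{\bf(H1)} For some $q>1$,
$$
|\nabla b|\in L^1([0,1];L^q_{loc}(\R^d)),\qquad
[\dv b]^-,\ |\nabla\sigma|^2,\ \frac{|b|}{\jb x},\ \frac{|\sigma|^2}{\jb x^2}\in L^1([0,1];L^\infty(\R^d)).
$$
{\bf(H2)} There are $\alpha\in(0,1)$ and measurable functions $0\leq L_1\leq\alpha\wedge L_2$ on $\U$ such that
$$
|f_t(x,u)-f_t(y,u)|\leq L_1(u)|x-y|,\qquad |f_t(0,u)|\leq L_2(u)
$$
for all $t,x,y,u$, and $\int_0^1\!\int_\U L_2^2(1+L_2)^m\,\dif\nu_t\,\dif t<\infty$ for every $m\geq0$.
\medskip

We may change $b,\sigma$ on a null subset of $[0,1]\times\R^d$, and $\nu$ on a null set of times; by condition {\bf(A)} of Definition \ref{def} below, this does not affect the notion of flow. So we can fix $\lambda\in L^1([0,1])$ such that, for all $t,x,y$,
\begin{equation}\label{lam}
\begin{gathered}
|b_t(x)|\leq\lambda_t\jb x,\qquad \|[\dv b_t]^-\|_\infty\leq\lambda_t,\qquad \int_\U L_2^2\,\dif\nu_t\leq\lambda_t,\\
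|\sigma_t(x)|^2\leq\lambda_t\jb x^2,\qquad |\sigma_t(x)-\sigma_t(y)|^2\leq\lambda_t|x-y|^2 .
\end{gathered}
\end{equation}
Note also that $|f_t(x,u)|\leq2L_2(u)\jb x$. Constants $C$ may depend on the data and on the exponents in use, unless we say otherwise.

The first lemma is a global form of a well-known inequality. It is the only place where the integrability of $\nabla b$ is needed.

\begin{lemma}\label{lusin}
There is a Borel function $g:[0,1]\times\R^d\to[0,\infty]$ in $L^1([0,1];L^q_{loc}(\R^d))$ such that, for almost all $t$ and all $x\neq y$,
\begin{equation}\label{LL}
|b_t(x)-b_t(y)|\leq(g_t(x)+g_t(y))|x-y|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM v(x)$ be the supremum of the averages of $|v|$ over the balls with centre $x$ and radius at most $2$. We recall two facts (cf.\ \cite[Appendix A]{CDL}). First, $\|\cM v\|_{L^q(B_R)}\leq C\|v\|_{L^q(B_{R+2})}$. Second, if $x,y$ are Lebesgue points of $v\in W^{1,1}_{loc}$ and $|x-y|\leq1$, then
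$$
|v(x)-v(y)|\leq C_d\big(\cM\nabla v(x)+\cM\nabla v(y)\big)|x-y|.
$$
Take $g_t(x):=C_d\cM\nabla b_t(x)+\lambda_t\jb x$ at the Lebesgue points of $b_t$, and $g_t(x):=\infty$ elsewhere. For $|x-y|>1$, \eqref{LL} follows from the growth bound in \eqref{lam}.
\end{proof}

The second lemma is a change of variables inequality for an arbitrary Borel map. Let $\kappa(z):=c_d\jb z^{-2d}$, with $c_d$ chosen so that $\int\kappa=1$, and
$$
\kappa_\eps(z):=\eps^{-d}\kappa(z/\eps)=c_d\,\eps^d\jb z_\eps^{-2d}.
$$

\begin{lemma}\label{cov}
For a Borel map $Y:\R^d\to\R^d$, set
\begin{equation}\label{Theta}
\Theta(x):=\liminf_{n\to\infty}\int_{\R^d}\kappa_{1/n}(Y(x)-Y(y))\,\dif y\in[0,\infty].
\end{equation}
Then $\Theta>0$ almost everywhere, and for every bounded Borel function $\psi\geq0$,
$$
\int_{\R^d}\frac{\psi(Y(x))}{\Theta(x)}\,\dif x\leq\int_{\R^d}\psi(z)\,\dif z .
$$
\end{lemma}

\begin{proof}
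Let $\rho$ be the image under $Y$ of Lebesgue measure on $B_R$, and
$$
D(z):=\liminf_{r\downarrow0}\rho(z+B_r)/|B_r|.
$$
Being radially decreasing, $\kappa$ equals $\int_0^\infty|B_r|^{-1}1_{B_r}\,\pi(\dif r)$ for a probability measure $\pi$. Hence
$$
\int_{\R^d}\kappa_\eps(Y(x)-Y(y))\,\dif y\geq\int_0^\infty\frac{\rho(Y(x)+B_{\eps r})}{|B_{\eps r}|}\,\pi(\dif r),
$$
and $\Theta(x)\geq D(Y(x))$ by Fatou's lemma. The differentiation theorem \cite[Theorems 7.14 and 7.15]{Ru} says that $\rho=D(z)\dif z+\rho^s$, where $\rho^s$ is singular and $D=\infty$ holds $\rho^s$-a.e. Thus $D>0$ holds $\rho$-a.e., so that $\Theta>0$ a.e.\ on $B_R$, and
$$
\int_{B_R}\frac{\psi(Y(x))}{\Theta(x)}\,\dif x\leq\int\frac{\psi}{D}\,\dif\rho=\int_{\{D>0\}}\psi(z)\,\dif z .
$$
Now let $R\to\infty$.
\end{proof}

The third lemma contains our only use of It\^o's formula.

\begin{lemma}\label{ito}
Let $Z$ be an $\R^d$-valued c\`adl\`ag adapted process on $[s,1]$ with
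$$
\dif Z_t=\beta_t\,\dif t+\gamma_t\,\dif W_t+\int_\U j_t(u)\,\tilde N(\dif u,\dif t),
$$
where $\beta,\gamma$ are progressive and $j$ is predictable. Put $V:=\jb Z_\delta$ and suppose that
$$
|\beta_t|\leq a_tV_t,\qquad|\gamma_t|^2\leq a_tV_t^2,\qquad|j_t(u)|\leq L(u)V_{t-}
$$
for a progressive process $a\geq0$ and a measurable function $L\geq0$ on $\U$. Let either $m\geq2$, or $m<0$ and $L\leq\alpha$. Assume that $\E V_s^m<\infty$ and that
$$
A_t:=\int_s^t\Big(a_r+\int_\U L^2(1+L)^{|m|}\,\dif\nu_r\Big)\dif r
$$
is a.s.\ finite. Then $e^{-CA_t}V_t^m$ is a supermartingale for some $C=C(d,m,\alpha)$.
\end{lemma}

\begin{proof}
The function $H:=\jb\cdot_\delta^m$ satisfies $|\nabla H|\leq C\jb\cdot_\delta^{m-1}$ and $|\nabla^2H|\leq C\jb\cdot_\delta^{m-2}$. If $|y|\leq L\jb z_\delta$, then, as $\jb\cdot_\delta$ is $1$-Lipschitz,
$$
(1-L)\jb z_\delta\leq\jb{z+\theta y}_\delta\leq(1+L)\jb z_\delta,\qquad\theta\in[0,1].
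$$
Using the upper bound when $m\geq2$ and the lower bound when $m<0$, we get from Taylor's formula
$$
|H(z+y)-H(z)-\nabla H(z)\cdot y|\leq CL^2(1+L)^{|m|}H(z).
$$
By It\^o's formula, $V^m=H(Z)$ is therefore the sum of a local martingale and an absolutely continuous process with derivative at most $CA'_tV_t^m$. So $e^{-CA}V^m$ is a nonnegative local supermartingale, and hence a supermartingale by Fatou's lemma.
\end{proof}

We shall combine this with the maximal inequality $P(\sup_tS_t\geq c)\leq\E S_0/c$, valid for every nonnegative c\`adl\`ag supermartingale $S$.

\section{SDEs with jumps and no drift}

For a c\`adl\`ag adapted process $X$, abbreviate
$$
\cI_{s,t}(X):=\int_s^t\sigma_r(X_r)\,\dif W_r+\int_s^{t+}\!\!\!\int_\U f_r(X_{r-},u)\,\tilde N(\dif u,\dif r).
$$
The equation $Y_t=x+\cI_{s,t}(Y)$, $t\in[s,1]$, has Lipschitz coefficients, and we use the following classical facts from Picard iteration (cf.\ \cite{IW,Ap}). There is a unique c\`adl\`ag solution $Y_{s,t}(x)$. It can be chosen measurable in $(t,\omega,x)$ and independent of $\sF_s$. For $\sF_s$-measurable $\xi$, the process $Y_{s,t}(\xi)$ is the solution with initial value $\xi$. Set
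$$
P_{s,t}\varphi(x):=\E\varphi(Y_{s,t}(x)).
$$
The constant in the next estimate has a form that survives composition over many short intervals.

\begin{theorem}\label{Lp}
Let $p\in(1,2]$. There is $C=C(d,p,\alpha)$ such that, for all $s\leq t$ and all Borel functions $\varphi\geq0$,
$$
\|P_{s,t}\varphi\|_p\leq\exp\Big(C\int_s^t\lambda_r\,\dif r\Big)\|\varphi\|_p .
$$
\end{theorem}

\begin{proof}
By monotone convergence we may take $\varphi$ bounded. Write $Y:=Y_{s,t}$ and $\ell:=1/(p-1)\geq1$. Apply Lemma \ref{ito} to $Z=Y_{s,\cdot}(x)-Y_{s,\cdot}(y)$ with $\delta=\eps$, $a=\lambda$, $L=L_1$ and $m=-2d\ell$. Since $\kappa_\eps^\ell$ is a multiple of $\jb\cdot_\eps^m$, we obtain
$$
\|\kappa_\eps(Y(x)-Y(y))\|_{L^\ell(\Omega)}\leq\Gamma\,\kappa_\eps(x-y),\qquad
\Gamma:=\exp\Big(C\int_s^t\lambda_r\,\dif r\Big),
$$
with $C=C(d,p,\alpha)$. Define $\Theta$ by \eqref{Theta} for each $\omega$. Fatou's lemma, Minkowski's integral inequality and $\int\kappa_\eps=1$ give
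$$
\|\Theta(x)\|_{L^\ell(\Omega)}\leq\Gamma\qquad\text{for every }x.
$$
Together with Lemma \ref{cov}, this shows that $0<\Theta(x)<\infty$ a.s.\ for almost every $x$. For such $x$, by H\"older's inequality,
$$
\big(\E\varphi(Y(x))\big)^p\leq\|\Theta(x)\|_{L^\ell(\Omega)}\;\E\frac{\varphi^p(Y(x))}{\Theta(x)}\leq\Gamma\,\E\frac{\varphi^p(Y(x))}{\Theta(x)} .
$$
Integrating in $x$ and applying Lemma \ref{cov} for each $\omega$, we find $\|P_{s,t}\varphi\|_p^p\leq\Gamma\|\varphi\|_p^p$.
\end{proof}

\section{SDEs with jumps and Sobolev drifts}

Let $\mu(\dif x):=\jb x^{-2d}\dif x$ and $Q:=P\otimes\mu$; both measures are finite. For a path $X$ we write $\|X\|_*:=\sup_{t\in[0,1]}|X_t|$. The following notion is that of \cite[Definition 4.1]{Z}.

\begin{definition}\label{def}
A measurable map $X:[0,1]\times\Omega\times\R^d\to\R^d$ is a {\bf $\mu$-almost everywhere stochastic flow} of \eqref{SDE}, with exponent $p\geq1$, if
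\begin{enumerate}[{\bf(A)}]
\item there is $K_p<\infty$ such that, for all Borel functions $\varphi\geq0$,
\begin{equation}\label{A}
\sup_{t\in[0,1]}\E\int_{\R^d}\varphi(X_t(x))\,\mu(\dif x)\leq K_p\|\varphi\|_{L^p_\mu};
\end{equation}
\item for $\mu$-almost every $x$, the process $X(x)$ is a c\`adl\`ag adapted solution of \eqref{SDE}.
\end{enumerate}
\end{definition}

Since $\mu$ is finite, \eqref{A} for one exponent implies \eqref{A} for all larger ones. We can now state the main theorem.

\begin{theorem}\label{main}
Under {\bf(H1)} and {\bf(H2)}, equation \eqref{SDE} has a $\mu$-almost everywhere stochastic flow which satisfies \eqref{A} for every $p>1$. Any two flows $X^1,X^2$ with exponent $q$ satisfy $\|X^1-X^2\|_*=0$, $Q$-a.e. In particular, there is exactly one flow which satisfies \eqref{A} for all $p\geq q$.
\end{theorem}

\begin{remark}\rm
The last assertion is \cite[Theorem 4.2]{Z}, without condition \eqref{small}. The value $\alpha=1$ cannot be allowed. Indeed, let $\U$ be one point of unit mass, $b=0$, $\sigma=0$ and $f_t(x,u)=-x$. Then every solution stays at the origin after the first jump of $N$, and \eqref{A} fails.
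\end{remark}

Let $\zeta\geq0$ be a smooth function supported in $B_1$ with integral one. Let $\chi$ be smooth with $1_{B_1}\leq\chi\leq1_{B_2}$. Put
$$
\zeta_n(x):=n^d\zeta(nx),\qquad\chi_n(x):=\chi(x/n),\qquad b^n_t:=\chi_n\cdot(b_t*\zeta_n).
$$
From \eqref{lam} and $|\nabla\chi_n(x)|\leq C/\jb x$ we get, with $C$ independent of $n$,
\begin{equation}\label{bn}
|b_t^n(x)|\leq2\lambda_t\jb x,\qquad\dv b^n_t\geq-C\lambda_t,\qquad|b^n_t|+|\nabla b^n_t|\leq C_n\lambda_t .
\end{equation}
By dominated convergence, $b^n\to b$ in $L^1([0,1];L^q_{loc}(\R^d))$.

Fix $n$ and a partition $0=t_0<\dots<t_J=1$, and write $\Lambda_k:=\int_{t_{k-1}}^{t_k}\lambda_t\,\dif t$. Let $\Phi_{s,t}$ be the flow of the ODE $\dot y=b^n_t(y)$, and $T_k:=\Phi_{t_{k-1},t_k}$. Then $T_k$ is a $C^1$-diffeomorphism, and $\det\nabla T_k\geq e^{-C\Lambda_k}$ by Liouville's formula and \eqref{bn}. A change of variables and Gronwall's inequality give
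\begin{equation}\label{Tk}
\|\varphi\circ T_k\|_p\leq e^{C\Lambda_k}\|\varphi\|_p,\qquad\jb{T_k(y)}\leq e^{2\Lambda_k}\jb y .
\end{equation}
Starting from $X^n_0(x):=x$, we alternate the noise and the drift:
\begin{gather*}
X^n_t:=Y_{t_{k-1},t}(X^n_{t_{k-1}}),\quad t\in[t_{k-1},t_k),\\
\xi_k:=Y_{t_{k-1},t_k}(X^n_{t_{k-1}}),\qquad X^n_{t_k}:=T_k(\xi_k).
\end{gather*}
The field $X^n$ is measurable, c\`adl\`ag and adapted. It solves the perturbed equation
\begin{equation}\label{pert}
X_t=x+F_t+\int_0^tb_s(X_s)\,\dif s+\cI_{0,t}(X)
\end{equation}
with the error $F=F^n$ given by
$$
F^n_t:=\sum_{k\geq1:\,t_k\leq t}\big(T_k(\xi_k)-\xi_k\big)-\int_0^tb_s(X^n_s)\,\dif s .
$$

\begin{lemma}\label{unif}
For all $m\geq2$, $t\in[0,1]$, $x\in\R^d$ and $R>0$,
\begin{equation}\label{mom}
\E\jb{X^n_t(x)}^m\leq C\jb x^m,\qquad P(\|X^n(x)\|_*\geq R)\leq C\jb x^2/R^2,
\end{equation}
and $X^n$ satisfies \eqref{A} for every $p>1$. The constants depend neither on $n$ nor on the partition.
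\end{lemma}

\begin{proof}
Apply Lemma \ref{ito} to each noise step, with $\delta=1$, $a=\lambda$ and $L=2L_2$, and apply \eqref{Tk} to each drift step. With $A$ the deterministic function of that lemma for $s=0$, we see that
$$
\exp\Big(-CA_t-2m\sum_{k\geq1:\,t_k\leq t}\Lambda_k\Big)\jb{X^n_t}^m
$$
is a supermartingale. The exponent is bounded uniformly in $n$ and in the partition, so \eqref{mom} follows.

It suffices to prove \eqref{A} for $p\in(1,2]$. Let $T_k^*\varphi:=\varphi\circ T_k$, and let $t_k$ be the last partition point in $[0,t]$. Since $Y_{s,\cdot}$ is independent of $\sF_s$,
$$
\E\varphi(X^n_t(x))=\big(P_{t_0,t_1}T_1^*\cdots P_{t_{k-1},t_k}T_k^*P_{t_k,t}\,\varphi\big)(x).
$$
Theorem \ref{Lp} and \eqref{Tk} thus give, for every $\theta\in(1,2]$,
\begin{equation}\label{leb}
\|\E\varphi(X^n_t(\cdot))\|_\theta\leq\exp\Big(C\int_0^1\lambda_s\,\dif s\Big)\|\varphi\|_\theta .
\end{equation}
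To insert the weight, write $\varphi=\jb\cdot^{2d/p}\psi$, so that $\|\psi\|_p=\|\varphi\|_{L^p_\mu}$, and take $\theta:=\sqrt p$. By H\"older's inequality and \eqref{mom},
$$
\E\varphi(X^n_t(x))\leq C\jb x^{2d/p}\big(\E\psi^\theta(X^n_t(x))\big)^{1/\theta}.
$$
Since $p/\theta=\theta$, it follows from \eqref{leb} that
$$
\int_{\R^d}\big(\E\varphi(X^n_t(x))\big)^p\mu(\dif x)\leq C\|\E\psi^\theta(X^n_t(\cdot))\|_\theta^\theta\leq C\|\psi\|_p^p .
$$
As $\mu$ is finite, this implies \eqref{A}.
\end{proof}

By \eqref{mom} and dominated convergence,
\begin{equation}\label{tight}
\lim_{R\to\infty}\sup_nQ(\|X^n\|_*\geq R)=0 .
\end{equation}
Moreover, let $X$ be any c\`adl\`ag field satisfying \eqref{A} with $p=q$, and let $v\geq0$ be a Borel function on $[0,1]\times\R^d$. Chebyshev's inequality and \eqref{A}, applied to $v_s1_{B_R}$, give for $M,R>0$
\begin{equation}\label{loc}
Q\Big(\int_0^1v_s(X_s)\,\dif s>M\Big)\leq Q(\|X\|_*\geq R)+\frac{K_q}{M}\int_0^1\|v_s\|_{L^q(B_R)}\,\dif s .
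\end{equation}

\begin{lemma}\label{cons}
The partitions can be chosen so that $\|F^n\|_*\to0$ in $Q$-measure.
\end{lemma}

\begin{proof}
Let $h:=\max_k\Lambda_k$, and take the partition so fine that $h\leq1$. By \eqref{bn}, for $s\in[t_{k-1},t_k]$,
$$
T_k(\xi_k)-\xi_k=\int_{t_{k-1}}^{t_k}b^n_r(\Phi_{t_{k-1},r}(\xi_k))\,\dif r,\qquad|\Phi_{t_{k-1},s}(\xi_k)-\xi_k|\leq C_nh .
$$
Hence $\|F^n\|_*\leq\int_0^1|b^n_s-b_s|(X^n_s)\,\dif s+S_n$, where
$$
S_n:=C_nh+C_n\sum_k\int_{t_{k-1}}^{t_k}\lambda_s\big(C_nh+|\xi_k-X^n_s|\big)\,\dif s ;
$$
the first term of $S_n$ accounts for the unfinished last step. By \eqref{loc} and \eqref{tight}, the integral of $|b^n_s-b_s|(X^n_s)$ tends to $0$ in $Q$-measure, whatever the partitions are.

For $s\in[t_{k-1},t_k)$ we have $\xi_k-X^n_s=\cI_{s,t_k}(X^n)$. It\^o's isometry, \eqref{lam} and \eqref{mom} yield $\E|\xi_k-X^n_s|^2\leq Ch\jb x^2$. Therefore $\E S_n\leq C_n'\sqrt h\,\jb x$, with $C_n'$ independent of the partition. Choose the $n$-th partition so that $C_n'\sqrt h\leq1/n$. Then $S_n\to0$ in probability for each $x$, and hence in $Q$-measure.
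\end{proof}

We fix these partitions from now on. With $g$ from Lemma \ref{lusin}, put
$$
G(X):=\int_0^1g_s(X_s)\,\dif s .
$$
By \eqref{loc}, $G(X)$ is $Q$-a.e.\ finite for every c\`adl\`ag field which satisfies \eqref{A} with $p=q$. The next estimate gives both convergence and uniqueness.

\begin{lemma}\label{key}
For $i=1,2$, let $X^i,F^i$ be measurable fields which, for $\mu$-almost every $x$, are c\`adl\`ag, adapted and satisfy \eqref{pert}. Suppose that $G:=G(X^1)+G(X^2)$ is $Q$-a.e.\ finite. Then for all $\delta,\eta,M>0$,
$$
Q(\|X^1-X^2\|_*>\eta+\delta)\leq Q(\|F^1\|_*+\|F^2\|_*>\delta)+Q(G>M)+Ce^{CM}\frac{\delta^2}{\eta^2},
$$
where $C$ depends only on $d$, $\alpha$ and $\int_0^1\lambda_s\,\dif s$.
\end{lemma}

\begin{proof}
Fix $x$ for which the hypotheses hold a.s. Let
$$
\tau:=1\wedge\inf\{t:|F^1_t|+|F^2_t|>\delta\},
$$
let $Z$ be the process $(X^1-F^1)-(X^2-F^2)$ stopped at $\tau$, and put $V:=\jb Z_\delta$. Then $V_0=\delta$, and
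$$
|X^1_t-X^2_t|\leq|Z_t|+\delta\leq2V_t\qquad\text{for }t<\tau.
$$
The same bound holds for the left limits when $0<t\leq\tau$. By \eqref{LL}, \eqref{lam} and {\bf(H2)}, Lemma \ref{ito} applies to $Z$ with
$$
m=2,\qquad a_t=2g_t(X^1_t)+2g_t(X^2_t)+4\lambda_t,\qquad L=2L_1 .
$$
Thus $e^{-CA}V^2$ is a supermartingale starting from $\delta^2$, and $A_1\leq C(1+G)$.

Consider the event where $\|F^1\|_*+\|F^2\|_*\leq\delta$, $G\leq M$ and $\|X^1-X^2\|_*>\eta+\delta$. On it $\tau=1$ and $\|Z\|_*>\eta$, so the supermartingale exceeds $\eta^2e^{-C(1+M)}$ at some time. By the maximal inequality, this event has probability at most $e^{C(1+M)}\delta^2/\eta^2$. It remains to integrate against $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(Uniqueness) Apply Lemma \ref{key} to two flows with exponent $q$, with $F^1=F^2=0$. Letting $\delta\to0$ and then $M\to\infty$, we get $Q(\|X^1-X^2\|_*>2\eta)=0$ for every $\eta>0$.

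(Existence) By Lemma \ref{unif}, \eqref{tight} and \eqref{loc},
\begin{equation}\label{Gt}
\lim_{M\to\infty}\sup_nQ(G(X^n)>M)=0 .
\end{equation}
Apply Lemma \ref{key} to $X^n$ and $X^{n'}$. Let first $n,n'\to\infty$, using Lemma \ref{cons}, then $\delta\to0$, and finally $M\to\infty$. This shows that $(X^n)$ is Cauchy in $Q$-measure for the norm $\|\cdot\|_*$. Along a subsequence, therefore, $\|X^n-X\|_*\to0$ holds $Q$-a.e.\ for a measurable field $X$, which is c\`adl\`ag and adapted for $\mu$-almost every $x$.

Let $p>1$. By Lemma \ref{unif} and Fatou's lemma, $X$ satisfies \eqref{A} for continuous $\varphi\geq0$ with compact support. By duality, the image of $Q$ under $X_t$ then has a density with respect to $\mu$ whose norm in $L^{p/(p-1)}_\mu$ is at most $K_p$. So \eqref{A} holds for all Borel $\varphi\geq0$. In particular $G(X)<\infty$, $Q$-a.e.

It remains to pass to the limit in \eqref{pert}. By \eqref{LL} and \eqref{Gt},
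$$
\int_0^1|b_s(X^n_s)-b_s(X_s)|\,\dif s\leq\big(G(X^n)+G(X)\big)\|X^n-X\|_*\to0
$$
in $Q$-measure. Along a further subsequence, this integral and $\|F^n\|_*$ tend to $0$ $Q$-a.e. Hence, for $\mu$-almost every $x$, they tend to $0$ a.s., as does $\|X^n-X\|_*$. Fix such an $x$. The local martingale $\cI_{0,\cdot}(X^n)-\cI_{0,\cdot}(X)$ has predictable quadratic variation at most $2\|X^n-X\|_*^2\int_0^1\lambda_s\,\dif s$, so it tends to $0$ in probability, uniformly in time. Thus $X(x)$ solves \eqref{SDE}, which is {\bf(B)}.
\end{proof}

\end{document}
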